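# Beyond strong protomodularity of skew braces: normalization, joins, and extensions with arbitrary kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourn proved that the category $\mathsf{SkB}$ of skew braces is strongly protomodular and described Baer sums of extensions with abelian kernel. We prove a strictly stronger reflection property, for skew braces internal to any finitely complete category. It implies the strong Smith-is-Huq condition. Algebraic coherence is known to fail in $\mathsf{SkB}$, and we determine exactly which joins the kernel functors always preserve. We show that two-sided and bi-skew braces form algebraically coherent, action accessible varieties. Finally, we classify split and non-split extensions with arbitrary kernel.

## 1. Known and new results

A *skew brace* is a set with two group laws satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. Neither law need be commutative. We write $\bar a$ for the $\circ$-inverse and say *subbrace* for sub-skew brace. A skew brace is *two-sided* if also $(a+b)\circ c=a\circ c-c+b\circ c$. It is *bi-skew* if exchanging the two laws gives a skew brace.

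Let $\mathcal C$ be a finitely complete pointed protomodular category [BB]. A *point* over $Y$ is a morphism $f:X\to Y$ with a chosen section $s$. Points form a pointed protomodular category $\mathrm{Pt}_Y\mathcal C$, with a kernel functor $\mathrm{Ker}:\mathrm{Pt}_Y\mathcal C\to\mathcal C$. We use the following conditions.

* $\mathcal C$ is *strongly protomodular* if the kernel functors reflect normal subobjects.
* $\mathcal C$ satisfies *(SSH)* if they reflect Huq commutation of arbitrary pairs of morphisms with common codomain [MV]. The Smith-is-Huq condition (SH) asks this only for normal subobjects.
* A semi-abelian $\mathcal C$ is *algebraically coherent* if they preserve binary joins of subobjects. This implies the previous two conditions [CGV].
* Consider split extensions with kernel $K$, and morphisms that are the identity on $K$. A split extension is *faithful* if each split extension has at most one morphism to it. It is *accessible* if it has a morphism to a faithful one. $\mathcal C$ is *action accessible* if all split extensions are accessible [BJ].

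### Best previous results

$\mathsf{SkB}$ satisfies (SH) (Bourn–Facchini–Pompili [BFP]) and is strongly protomodular (Bourn [B]). Gran and Sciandra [GS] extended strong protomodularity to cocommutative Hopf braces.

On the negative side, $\mathsf{SkB}$ is not algebraically coherent (Sciandra–Volpe [SV]). It is not action accessible either, so its actions are not representable (Albano–Stefanelli [AS]). The latter paper also proves that centralizers of ideals in two-sided skew braces are ideals.

Extensions with abelian kernel are treated in [NY], [B] and, most recently, by Letourmy [L], whose framework of section pairs we use. For a general kernel $K$, Nishant [N] gives a free action of $H^2(Y,\operatorname{Ann}K)$ on extension classes, transitive when $K$ is a trivial skew brace. Bourn's general torsor theorem [B2] applies to exact Mal'tsev categories with centralizers, using an internal profunctor as its invariant.

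### New results

Say that $g:V\to X$ *normalizes* a monomorphism $a:A\to X$ if there are a split extension $A\xrightarrow{k}R\xrightarrow{p}V$, with section $r$, and a morphism $h:R\to X$ such that $hk=a$ and $hr=g$. For groups, this says that $g(V)$ lies in the normalizer of $A$.

**Theorem 1.** *Let $\mathcal E$ be finitely complete, and let $\mathsf{SkB}(\mathcal E)$ be the category of skew braces internal to $\mathcal E$. Its kernel functors reflect normalization: a morphism of points $g$ normalizes a subpoint $U$ whenever $\operatorname{Ker}g$ normalizes $\operatorname{Ker}U$. Consequently $\mathsf{SkB}(\mathcal E)$ is strongly protomodular and satisfies (SSH).*

Bourn's theorem is the case $\mathcal E=\mathsf{Set}$, $g=\mathrm{id}$. Taking for $\mathcal E$ the cocommutative coalgebras covers cocommutative Hopf braces. The strengthening is strict: Proposition 3.2 gives a strongly protomodular variety that fails (SSH).

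**Theorem 2.** *Let a skew brace $B$ be generated by a nonempty family of subbraces $A_i$. Fix any skew brace $Y\ne0$. The following are equivalent.*

* *(a) The $A_i$ generate the group $(B,\circ)$.*
* *(b) Whenever $B$ is a subbrace of the kernel of a point over $Y$, and each $A_i$ is the kernel of a subpoint $U_i$, we have $\operatorname{Ker}(\bigvee U_i)=B$.*
* *(c) In every skew brace containing $B$, a subbrace normalized by all $A_i$ is normalized by $B$.*
* *(d) In every skew brace containing $B$, a subbrace commuting with all $A_i$ commutes with $B$.*

*In particular, the kernel functor over every nonzero $Y$ fails to preserve binary joins.*

This one criterion contains both Bourn's positive theorem and the failure of coherence found in [SV].

**Theorem 3.** *The varieties of two-sided skew braces and of bi-skew braces are algebraically coherent and action accessible.*

The last two theorems extend the results of [B] on split epimorphisms and Baer sums. Following [L], a *section pair* is a group with endomorphisms $e_1,e_2$ such that $e_ie_j=e_i$ for $i,j\in\{1,2\}$. Morphisms are homomorphisms commuting with both $e_i$. A skew brace $B$ gives the section pair
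$$\Gamma_B=(B,+)\rtimes_\lambda(B,\circ),\qquad e_1(a,x)=(0,x),\quad e_2(a,x)=(x,x),$$
where $\lambda_x(a)=-x+x\circ a$. With $\operatorname{Aut}(\Gamma_K)$ denoting group automorphisms, put
$$\mathcal A(K)=\{(\alpha_0,\alpha_1,\alpha_2)\in\operatorname{Aut}(\Gamma_K)^3:\ e_i\alpha_j=\alpha_ie_i\ \text{ for } i=1,2,\ j=0,1,2\}.$$
This is a section pair under $e_i(\alpha_0,\alpha_1,\alpha_2)=(\alpha_i,\alpha_1,\alpha_2)$.

**Theorem 4.** *Let $K$ be any skew brace.*

1. *Isomorphism classes of split extensions of $Y$ with kernel $K$ correspond, naturally in $Y$, to morphisms $\Gamma_Y\to\mathcal A(K)$.*
2. *All split extensions with kernel $K$ are accessible if and only if the skew brace $K$ has no nontrivial automorphism.*

Thus no skew brace with a nontrivial automorphism has a split extension classifier in $\mathsf{SkB}$, but every skew brace has one among section pairs.

Let $\mathcal O(K)$ be the cokernel of the conjugation morphism $c:\Gamma_K\to\mathcal A(K)$ defined in §5. Put
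$$F(K)=\{a\in Z(K,+):\lambda_k(a)=a\ \ \forall k\in K\},$$
$$\operatorname{Ann}K=\{a\in K: a+k=k+a=a\circ k=k\circ a\ \ \forall k\in K\},$$
and $Z_K=F(K)\times\operatorname{Ann}K\subseteq\Gamma_K$.

**Theorem 5.** *Let $Y$ and $K$ be any skew braces. Every extension $0\to K\to X\to Y\to0$ induces a morphism $\psi:\Gamma_Y\to\mathcal O(K)$. Every morphism $\psi:\Gamma_Y\to\mathcal O(K)$ has an obstruction class in $H^3_\psi(Y,Z_K)$, which vanishes exactly when $\psi$ is induced by an extension. In that case $H^2_\psi(Y,Z_K)$ acts simply transitively on the equivalence classes of extensions inducing $\psi$.*

The cohomology is that of an explicit complex (§6). Example 6.2 shows that $\operatorname{Ann}K$ alone does not suffice as coefficient group.

## 2. Normalizers and centralizers

In a skew brace $X$, the group $(X,\circ)$ acts on the set $X$ in three standard ways:
$$\lambda_x(a)=-x+x\circ a,\qquad \rho_x(a)=x\circ a-x,\qquad \sigma_x(a)=x\circ a\circ\bar x.$$
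For a subbrace $A$, put
$$N_X(A)=\{x: x+A=A+x=x\circ A=A\circ x\},$$
$$C_X(A)=\{x: x+a=a+x=x\circ a=a\circ x\ \ \forall a\in A\}.$$
These are the setwise and pointwise stabilizers of $A$ under the three actions. Hence **both are subgroups of $(X,\circ)$**, although they need not be subbraces.

The subbrace $A$ is an ideal exactly when $N_X(A)=X$. A subbrace $D$ commutes with $A$ in Huq's sense exactly when $D\subseteq C_X(A)$. The morphism $A\times D\to X$ is then $(a,d)\mapsto a+d=a\circ d$.

**Lemma 2.1.** *A morphism $g:V\to X$ normalizes a subbrace $A$ if and only if $g(V)\subseteq N_X(A)$. In that case*
$$R=\{(x,v)\in X\times V: x-g(v)\in A\}$$
*is a subbrace.*

*Proof.* In a split extension with kernel $A$ and section $r$, the four cosets of $A$ through $r(v)$ all equal the fibre over $v$. Applying $h$ gives $g(v)\in N_X(A)$.

Conversely, suppose $g(V)\subseteq N_X(A)$. Then $g(V)$ normalizes $A$ in both groups, and
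$$R=\bigcup_v(A+g(v))\times\{v\}=\bigcup_v(A\circ g(v))\times\{v\}.$$
The first expression is an additive subgroup and the second is a multiplicative one. Take for $h,p$ the two projections, and put $r(v)=(g(v),v)$. ∎

**Lemma 2.2.** *Let $(X,f,s)$ be a point over $Y$ with kernel $K$. Taking kernels is an order isomorphism from subpoints of $X$ to subbraces $A\le K$ with $s(Y)\subseteq N_X(A)$.*

*Proof.* A subpoint $U$ with kernel $A$ equals $A+s(Y)$, and $s(Y)\subseteq U\subseteq N_X(A)$. Conversely, if $s(Y)\subseteq N_X(A)$, then $A+s(Y)$ is the image of the subbrace $R$ of Lemma 2.1 for $g=s$. It is a subpoint with kernel $A$. ∎

## 3. Reflection of normalization

**Lemma 3.1.** *In a finitely complete pointed protomodular category:*

1. *A subobject $A$ of $X$ is normal if and only if $1_X$ normalizes it.*
2. *Morphisms $u:U\to X$ and $v:V\to X$ commute if and only if $\langle0,1,v\rangle$ normalizes the monomorphism $\langle1,0,u\rangle:U\to U\times V\times X$.*

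Here, as in [B], normal means being the zero class of an equivalence relation.

*Proof.* (1) Given normalizing data, $\langle h,p\rangle:R\to X\times X$ has zero kernel, so it is a monomorphism. It is a reflexive relation, hence an equivalence relation, and its zero class is $A$. Conversely, such a relation provides normalizing data.

(2) If $m:U\times V\to X$ restricts to $u$ and $v$, take $R=U\times V$ and $h=\langle\pi_1,\pi_2,m\rangle$.

Conversely, let $h=\langle h_1,h_2,h_3\rangle$ be part of normalizing data. Since $k$ and $r$ are jointly epimorphic, $h_2=p$. By the split short five lemma, $\langle h_1,p\rangle:R\to U\times V$ is invertible. Then $h_3\langle h_1,p\rangle^{-1}$ restricts to $u$ and $v$. ∎

**Proof of Theorem 1.** First let $\mathcal E=\mathsf{Set}$. Let $U$ be a subpoint of $(X,f,s)$, and let $g:(V,f',s')\to(X,f,s)$ be a morphism of points. Put $A=\operatorname{Ker}U$ and $L=\operatorname{Ker}V$.

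By hypothesis and Lemma 2.1, $g(L)\subseteq N_X(A)$. Also $gs'(Y)=s(Y)\subseteq N_X(A)$ by Lemma 2.2. As in Bourn's proof, we use the factorization $V=L\circ s'(Y)$. Since $N_X(A)$ is a multiplicative subgroup, $g(V)\subseteq N_X(A)$.

Thus $R=\{(x,v):x-g(v)\in A\}$ is a subbrace. It lies in $X\times_YV$ and contains all pairs $(s(y),s'(y))$, so it is a point over $Y$. The projection $R\to V$ is split in $\mathrm{Pt}_Y$ by $v\mapsto(g(v),v)$. Its kernel in $\mathrm{Pt}_Y$ is its pullback along $s'$, namely
$$\{(x,s'(y)):y\in Y,\ x\in A+s(y)\}.$$
The first projection maps this isomorphically onto $U$. Hence $g$ normalizes $U$ in $\mathrm{Pt}_Y$.

For general $\mathcal E$, define $R$ as the pullback of $A\to X$ along $(x,v)\mapsto x-g(v)$. Each functor $\mathcal E(T,-)$ preserves finite limits, so it carries the hypothesis to the one just treated. The required conclusions say that certain morphisms factor through given subobjects and that one morphism is invertible. They follow from the set case by the Yoneda lemma. The split short five lemma transfers in the same way, so $\mathsf{SkB}(\mathcal E)$ is protomodular.

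Kernel functors preserve products and zero morphisms. Lemma 3.1 therefore gives strong protomodularity and (SSH). ∎

**Proposition 3.2.** *Some strongly protomodular semi-abelian variety fails (SSH). Its kernel functors therefore do not all reflect normalization.*

*Proof.* Consider $\mathbb F_2$-vector spaces with a trilinear operation $t$ and three bilinear operations $\cdot_1,\cdot_2,\cdot_3$, subject to
$$t(v_1,v_2,v_3)\cdot_i v_i=t(v_1,v_2,v_3)\qquad(i=1,2,3).$$
This is a variety of $\Omega$-groups, so it is semi-abelian.

Let $X=K\oplus Y$ be a point, and let $A\oplus Y$ be a subpoint with $A$ an ideal of $K$. Then $A$ absorbs bilinear products with $K$ and with $Y$, hence with $X$. If $v_i\in A$, then $w=t(v_1,v_2,v_3)$ satisfies $w=w\cdot_iv_i\in A$. So $A$ is an ideal of $X$, and $A\oplus Y$ is the kernel of $X\to X/A$ in $\mathrm{Pt}_Y$. This proves strong protomodularity.

Now take $X=\mathbb F_2^4$ with basis $b_1,\dots,b_4$, and define in coordinates
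$$t(x,y,z)=x_1y_2z_3\,b_4,\qquad x\cdot_iy=x_4y_i\,b_4.$$
The identities hold because scalars are idempotent. All four operations vanish on the span of any two of $b_1,b_2,b_3$.

Coordinate projection makes $X$ a point over $Y=\langle b_3\rangle$. The subpoints $U=\langle b_1,b_3\rangle$ and $V=\langle b_2,b_3\rangle$ have commuting kernels. But $t$ vanishes on $U\times_YV$, whereas $t(b_1,b_2,b_3)\neq0$. So no morphism $U\times_YV\to X$ extends the two inclusions. ∎

## 4. Joins

**Lemma 4.1.** *Let $B=\bigvee A_i$ be a join of subbraces of $X$, and put $G=\bigcap N_X(A_i)$. Then $G\subseteq N_X(B)$ in each of these cases:*

* *(i) the $A_i$ generate $(B,\circ)$;*
* *(ii) $X$ is two-sided;*
* *(iii) $X$ is bi-skew.*

*Proof.* The set $G$ is a multiplicative subgroup. So for each $\theta\in\{\lambda,\rho,\sigma\}$ it suffices to prove $\theta_yB\subseteq B$ for all $y\in G$, or the reverse inclusion for all $y\in G$. Fix $y\in G$.

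*Cases (i) and (ii).* In case (ii), the maps
$$x\mapsto x\circ y-y,\qquad x\mapsto-y+x\circ y\tag{1}$$
are additive. Moreover left and right $\circ$-multiplications preserve the operation $a-b+c$, so $\sigma_y$ is a skew brace automorphism. In case (i) we use only that $\sigma_y$ is an automorphism of $(X,\circ)$. In both cases $\sigma_y$ preserves each $A_i$, and so $\sigma_yB=B$.

For $b\in B$ and $x\in X$, the brace identity gives
$$b\circ(B+x)=B+b\circ x,\qquad b\circ(x+B)=b\circ x+B.$$
Hence
$$T=\{b\in B: b\circ y\in(B+y)\cap(y+B)\}$$
is the stabilizer in $(B,\circ)$ of both $B+y$ and $y+B$. It contains every $A_i$, so $T=B$ in case (i). In case (ii), $T$ is also an additive subgroup, by the additivity of (1), so again $T=B$.

Therefore $y\circ B=B\circ y\subseteq(B+y)\cap(y+B)$. This says $\rho_yB\subseteq B$ and $\lambda_yB\subseteq B$.

*Case (iii).* The $\lambda$-map of $(X,\circ,+)$ at $x$ is $a\mapsto\bar x\circ(x+a)$, which is $\lambda_x^{-1}$. So each $\lambda_x$ is a skew brace automorphism, and $x\mapsto\lambda_x^{-1}$ is an action of $(X,+)$. In particular $\lambda_yB=B$. Put $S=y+B=y\circ B$.

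For $a\in A_i$ we have $a+y\in y+A_i$ and $a\circ y\in y\circ A_i$. Hence $a+S=S=a\circ S$, and $\lambda_aS=S$.

The set $\{b\in B:\lambda_bS=S\}$ is a subgroup for both laws and contains every $A_i$, so it is $B$. Thus $b\circ S=b+S$ for all $b\in B$. Consequently
$$\{b\in B:b+S=S\}=\{b\in B:b\circ S=S\}.$$
This is again a subbrace containing every $A_i$, so it is $B$. Hence $B+y$ and $B\circ y$ lie in $y\circ B$. This says $B\subseteq\rho_yB$ and $B\subseteq\sigma_yB$. ∎

We need the semidirect product of [SmV]. If $(B,\circ)$ acts by automorphisms on a skew brace $M$, then $M\rtimes B$ is $M\times B$ with
$$(u,b)+(v,b')=(u+v,b+b'),\qquad (u,b)\circ(v,b')=(u\circ{}^bv,\ b\circ b').$$
It is a skew brace, since $\lambda_{(u,b)}(v,b')=(\lambda_u({}^bv),\lambda_b(b'))$ is additive in $(v,b')$.

**Example 4.2.** Let $P=\mathbb Z^3$, with its usual addition and
$$(i,j,k)\circ(i',j',k')=(i+i',\ j+j',\ k+k'+ij'+ji').$$
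This skew brace is generated by the subbraces $P_1=\mathbb Z\times0\times0$ and $P_2=0\times\mathbb Z\times0$. The map $\chi(i,j,k)=k-ij$ is a surjective homomorphism $(P,\circ)\to\mathbb Z$ vanishing on both. So they do not generate $(P,\circ)$.

**Proof of Theorem 2.** Assume (a). Then (b) follows from Lemmas 2.2 and 4.1(i). Conditions (c) and (d) follow because $N_X(D)$ and $C_X(D)$ are multiplicative subgroups for every subbrace $D$.

Assume (a) fails. Let $H<(B,\circ)$ be the subgroup generated by the $A_i$, and choose $b\in B\setminus H$ and $0\neq y\in Y$. Let $\Omega$ be the set of left cosets of $H$. Form $W=Y^\Omega\rtimes B$, where $(B,\circ)$ permutes the coordinates. Let $\iota:Y\to Y^\Omega\subseteq W$ be the inclusion at the coordinate $H$.

Since $H$ fixes that coordinate, $\iota(Y)$ commutes with every $A_i$. But $\sigma_b(\iota y)$ is supported at $b\circ H\neq H$, so $B$ does not normalize $\iota(Y)$. Thus (c) and (d) fail.

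Make $X=W\times Y$ a point over $Y$ by the second projection and the section $s(z)=(\iota z,z)$. Its kernel is $W$. As $s(Y)$ commutes with each $A_i$, each $A_i$ is the kernel of a subpoint. However,
$$\sigma_{\iota y}(0,b)=(\iota y\circ{}^b(\iota\bar y),\ b)\notin B,$$
because its coordinate at $H$ is $y$. By Lemma 2.2, $B$ is not the kernel of any subpoint. Thus (b) fails.

The last assertion of the theorem follows from Example 4.2. ∎

These counterexamples are finite whenever $B$ and $Y$ are.

**Proof of Theorem 3.** Algebraic coherence follows from Lemmas 2.2 and 4.1(ii),(iii).

For accessibility, let $X$ be a split extension of $Y$ with kernel $K$ in either variety. Identify $Y$ with its image under the section.

First, $C_X(K)$ is an ideal of $X$. For two-sided $X$ this is proved in [AS], for every ideal $K$. Suppose $X$ is bi-skew. Then $C_X(K)$ is normal in $(X,\circ)$, being the common kernel of the three actions on $K$. Its definition is symmetric in the two laws, so it is also a normal subgroup of $(X,+)$. Each $\lambda_x$ is an automorphism of $X$ preserving $K$, so it preserves $C_X(K)$. Hence $C_X(K)$ is an ideal.

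It follows that $I=Y\cap C_X(K)$ is an ideal of $Y$. Both $Y$ and $K$ lie in $N_X(I)$, and $X=K\circ Y$, so $I$ is an ideal of $X$. Since $I\cap K=0$, the quotient $X/I$ is a split extension of $Y/I$ with kernel $K$.

By the choice of $I$, an element $y$ of $Y/I$ is determined by the permutations $\lambda_y,\rho_y,\sigma_y$ of $K$. A morphism of split extensions that is the identity on $K$ preserves these permutations. So two such morphisms into $X/I$ agree on the base and on the kernel, and are equal. Hence $X/I$ is faithful. ∎

## 5. Split extensions with arbitrary kernel

Call a section pair $\Gamma$ *trifactorised* if
$$\Gamma=e_2(\Gamma)\,e_1(\Gamma)\qquad\text{and}\qquad e_1(\Gamma)\cap e_2(\Gamma)=1.$$
The second condition says that only $1$ is fixed by both $e_i$. We use the following known result ([BEPP]; in this form, [L, Proposition 2.6 and Remark 2.7]):

> The functor $B\mapsto\Gamma_B$ is an equivalence from $\mathsf{SkB}$ to the full subcategory of trifactorised section pairs.

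This functor sends $f$ to $f\times f$, so it preserves and reflects short exact sequences.

**Lemma 5.1.** *If $1\to\Delta\to E\to\Gamma\to1$ is an exact sequence of section pairs with $\Delta$ and $\Gamma$ trifactorised, then $E$ is trifactorised.*

*Proof.* An element fixed by both $e_i$ maps to $1$ in $\Gamma$. It therefore lies in $\Delta$ and equals $1$.

For $x\in E$, factor the image of $x$ in $\Gamma$ and lift the factors. This gives $x=e_2(u)\,d\,e_1(v)$ with $d\in\Delta$. Writing $d=e_2(d')e_1(d'')$, we get $x=e_2(ud')e_1(d''v)$. ∎

From now on put $\Delta=\Gamma_K$, $\Gamma=\Gamma_Y$ and $\mathcal A=\mathcal A(K)$. By the lemma, extensions of $Y$ with kernel $K$ correspond to *all* section pair extensions of $\Gamma$ with kernel $\Delta$. The same holds for split extensions.

The object $\mathcal A$ is an instance of the internal automorphism groups of [BJK]. Its linear analogue appears in [L, Proposition 3.4]. Write $\alpha\cdot d=\alpha_0(d)$ for $\alpha\in\mathcal A$ and $d\in\Delta$.

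Suppose $\Delta$ is a normal sub-section pair of $E$. For $x\in E$, let $\gamma_x$ be conjugation by $x$ on $\Delta$, and put
$$c(x)=(\gamma_x,\gamma_{e_1x},\gamma_{e_2x}).$$
The identities $e_i\gamma_x=\gamma_{e_ix}e_i$ and $e_ie_j=e_i$ show that $c:E\to\mathcal A$ is a morphism of section pairs. The defining equations of $\mathcal A$ give, for $d\in\Delta$,
$$e_i(\alpha\cdot d)=e_i\alpha\cdot e_id,\qquad \alpha\, c(d)\,\alpha^{-1}=c(\alpha\cdot d).\tag{2}$$

**Proof of Theorem 4.** (1) A split extension of section pairs is a group semidirect product $\Delta\rtimes_\varphi\Gamma$ on which both maps $e_i\times e_i$ are endomorphisms. The latter condition is
$$e_i\varphi_x=\varphi_{e_ix}e_i\qquad(x\in\Gamma,\ i=1,2).$$
Such an action gives the morphism $x\mapsto(\varphi_x,\varphi_{e_1x},\varphi_{e_2x})$ from $\Gamma$ to $\mathcal A$.

Conversely, a morphism $\Phi:\Gamma\to\mathcal A$ satisfies $\Phi(x)_i=\Phi(e_ix)_0$. So it arises in this way from the unique action $\varphi_x=\Phi(x)_0$.

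A morphism of split extensions with kernel $\Delta$ has the form $1\times g$, where $g$ is a morphism with $\varphi'_{g(x)}=\varphi_x$. Thus these morphisms are exactly the morphisms over $\mathcal A$. This also gives naturality.

(2) The elements of $\mathcal A$ fixed by both $e_i$ are the triples $(\alpha,\alpha,\alpha)$ with $\alpha$ an automorphism of the section pair $\Delta$. They correspond to the automorphisms of $K$.

Suppose $K$ has no nontrivial automorphism. Then the image of any $\Phi:\Gamma_Y\to\mathcal A$ is trifactorised, so it is isomorphic to some $\Gamma_{Y'}$. The inclusion $\Gamma_{Y'}\to\mathcal A$ is a monomorphism, so it classifies a faithful split extension. The split extension classified by $\Phi$ maps to it.

Suppose instead that $\alpha\ne1$ is an automorphism of $K$. With $P$ and $\chi$ as in Example 4.2, form $K\rtimes P$, where $p$ acts as $\alpha^{\chi(p)}$. Assume it has a morphism to a faithful split extension, with base component $g:P\to Y'$.

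Over $P_i$ our extension is the direct product $K\times P_i$. This has two morphisms to the faithful one: the restriction of the given morphism, and the projection to $K$ with base component $0$. Hence $g(P_i)=0$ for $i=1,2$, and so $g=0$.

The morphism is the identity on $K$, so $\lambda_p$ is then trivial on $K$ for every $p\in P$. But $\lambda_{(0,0,1)}$ restricts to $\alpha$, a contradiction. ∎

## 6. All extensions

By (2), $c(\Delta)$ is normal in $\mathcal A$. So $\mathcal O=\mathcal O(K)=\mathcal A/c(\Delta)$ is a section pair. For an extension $E$, the morphism $c:E\to\mathcal A$ induces $\psi:\Gamma\to\mathcal O$.

The kernel of $c:\Delta\to\mathcal A$ is $Z_K$. Indeed, $(a,x)$ lies in it exactly when $(a,x)$, $(0,x)$ and $(x,x)$ are central in $\Delta$. Equivalently, $(a,0)$, $(x,0)$ and $(0,x)$ are central. Now $(a,0)$ is central exactly when $a\in F(K)$. The element $(0,x)$ is central exactly when $\lambda_x=1$ and $x\in Z(K,\circ)$. Together, the conditions say $a\in F(K)$ and $x\in\operatorname{Ann}K$.

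By (2), $\mathcal A$ acts on $Z_K$, and $c(\Delta)$ acts trivially. So any morphism $\psi:\Gamma\to\mathcal O$ makes $Z_K$ a $\Gamma$-module.

For $n\ge1$, call a map from $\Gamma^n$ to a section pair *admissible* if it commutes with both $e_i$ and takes the value $1$ whenever an argument is $1$. Let $C^n$ be the group of admissible maps $\Gamma^n\to Z_K$. By (2), the usual coboundary $\delta$ of group cohomology maps $C^n$ to $C^{n+1}$. For $n\geq2$, define $H^n_\psi(Y,Z_K)$ as the cohomology of this complex. It is the bar complex of [L], with coefficients that need not come from a skew brace.

The classical theory relies on choosing set-theoretic lifts. The next lemma shows that they can be chosen compatibly with both $e_i$.

**Lemma 6.1.** *Let $q:E\to Q$ be a surjective morphism of section pairs. Every admissible map $\varphi:\Gamma^n\to Q$ has an admissible lift to $E$.*

*Proof.* Let $S_i\subseteq\Gamma^n$ be the fixed set of $e_i$. Since $\Gamma$ is trifactorised, $S_1\cap S_2=\{(1,\dots,1)\}$.

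Choose any lift $v$ of $\varphi$ that is $1$ on tuples having an entry $1$. Put $w(x)=v(e_1x)$. Then $w(e_ix)=w(x)$ and $q(e_iw(x))=\varphi(e_ix)$. Define
$$u(x)=\begin{cases}e_iw(x)&\text{if }x\in S_i,\\ v(x)\,(e_1v(x))^{-1}\,e_1w(x)&\text{if }x\notin S_1\cup S_2.\end{cases}$$
This is well defined, lifts $\varphi$, and is $1$ on tuples having an entry $1$. In every case,
$$e_ju(x)=e_jw(x)=e_jw(e_jx)=u(e_jx).\qquad∎$$

We use the following facts of Eilenberg and Mac Lane [ML, Chapter IV, §8]. Let $\varphi:\Gamma\to\operatorname{Aut}\Delta$ and $f:\Gamma^2\to\Delta$ be normalized maps with $\varphi_x\varphi_y=\gamma_{f(x,y)}\varphi_{xy}$. Define $k$ by
$$\varphi_x(f(y,z))\,f(x,yz)=k(x,y,z)\,f(x,y)\,f(xy,z).\tag{3}$$

* **(E1)** $k$ is a normalized $3$-cocycle with values in the centre of $\Delta$.
* **(E2)** Replacing $f$ by $hf$, with $h$ normalized and central-valued, replaces $k$ by $(\delta h)k$.
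* **(E3)** For normalized $g:\Gamma\to\Delta$, replacing $\varphi_x$ by $\gamma_{g(x)}\varphi_x$ and $f(x,y)$ by $g(x)\varphi_x(g(y))f(x,y)g(xy)^{-1}$ leaves $k$ unchanged.
* **(E4)** If $k=1$, the law $(d,x)(d',y)=(d\,\varphi_x(d')f(x,y),\,xy)$ makes $\Delta\times\Gamma$ a group extension $E_f$.

**Proof of Theorem 5.**

*The obstruction.* By Lemma 6.1, lift $\psi$ to an admissible $u:\Gamma\to\mathcal A$. Applying the lemma to $\Delta\to c(\Delta)$, choose an admissible $f:\Gamma^2\to\Delta$ with
$$u(x)u(y)=c(f(x,y))\,u(xy).\tag{4}$$
Put $\varphi_x=u(x)_0$ and define $k$ by (3). It is admissible by (2). Expanding $u(x)u(y)u(z)$ in two ways, using (2) and (4), gives $c(k)=1$. So $k\in C^3$, and it is a cocycle by (E1).

For fixed $u$, the other choices of $f$ are exactly the $hf$ with $h\in C^2$. By (E2), $k$ then runs through one whole cohomology class. By Lemma 6.1, any other choice of $u$ has the form $x\mapsto c(g(x))u(x)$ with $g$ admissible. The corresponding factor set in (E3) is admissible, satisfies (4) for the new lift, and gives the same $k$. Thus $[k]\in H^3_\psi(Y,Z_K)$ depends only on $\psi$.

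*Existence.* Fix $u$. Let $\mathcal F$ be the set of admissible $f$ satisfying (4) for which $k=1$. By the above, $\mathcal F\neq\emptyset$ exactly when the obstruction vanishes. In that case the $2$-cocycles in $C^2$ act simply transitively on $\mathcal F$.

For $f\in\mathcal F$, admissibility and (2) show that the maps $e_i\times e_i$ are endomorphisms of $E_f$. So $E_f$ is an extension of section pairs. In it,
$$c(1,x)=(\varphi_x,\varphi_{e_1x},\varphi_{e_2x})=u(x),$$
so it induces $\psi$.

Conversely, let $E$ induce $\psi$. The morphism $E\to\mathcal A\times_{\mathcal O}\Gamma$ is surjective, since any lift of $x\in\Gamma$ can be adjusted by an element of $\Delta$. By Lemma 6.1, the map $x\mapsto(u(x),x)$ has an admissible lift $r:\Gamma\to E$. The factor set $f(x,y)=r(x)r(y)r(xy)^{-1}$ satisfies (4), and associativity in $E$ gives $k=1$. So $f\in\mathcal F$, and $(d,x)\mapsto d\,r(x)$ is an equivalence $E_f\to E$.

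*Classification.* Let $f,f'\in\mathcal F$. An equivalence $E_{f'}\to E_f$ has the form $(d,x)\mapsto(d\,g(x),x)$ with $g$ admissible. It commutes with $c$, so $c(g(x))u(x)=u(x)$. Hence $g\in C^1$.

For $g\in C^1$, this map is a homomorphism exactly when $f'=(\delta g)f$. The extension classes inducing $\psi$ are therefore the elements of $\mathcal F/\delta C^1$, on which $H^2_\psi(Y,Z_K)$ acts simply transitively. By Lemma 5.1, they are precisely the classes of skew brace extensions inducing $\psi$. ∎

If $K$ is abelian, then $c(\Delta)=1$, so $\mathcal O=\mathcal A$ and $Z_K=\Gamma_K$. By Theorem 4, $\psi$ is then a split extension, the *direction* in Bourn's terminology. The choice $f=1$ gives the torsor an origin, and one recovers the Baer sum group of [B] and [L].

**Example 6.2.** We use a brace of order $12$ that also appears in [AS]. Let $Q=\mathbb Z/4$ with $m\circ n=m+n+2mn$. Let $(Q,\circ)$ act on the trivial brace $\mathbb Z/3$ by the sign character with kernel $\{0,1\}$. Put $X=\mathbb Z/3\rtimes Q$.

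Reduction modulo $2$ in the second coordinate gives an extension of $\mathbb Z/2$ with kernel $K=\mathbb Z/3\times\{0,2\}$. Since $(K,\circ)\cong S_3$, we have $\operatorname{Ann}K=0$. On the other hand, $F(K)=0\times\{0,2\}$.

The element $y=(0,1)$ lies in $C_X(K)$. So $c$ kills the elements $(y,0)$ and $(0,y)$ of $\Gamma_X$, which generate it together with $\Gamma_K$. Thus $X$ induces the trivial $\psi$, as does $K\times\mathbb Z/2$. The two extensions are inequivalent, since their additive groups are $\mathbb Z/12$ and $\mathbb Z/6\times\mathbb Z/2$. Cohomology with coefficients in $\operatorname{Ann}K=0$ cannot distinguish them.
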